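# Sharp Bounds and the Exact Decay Rate of Entanglement in Annihilation Photon Pairs under Multiple Compton Scattering

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the polarization of a para-positronium photon pair after any number of Compton scatterings with known, arbitrary angles. Earlier results on its concurrence and coherence are analytic for one scattering and numerical for two and three. We find the exact minimum of the concurrence over all scattering histories with given final photon energies. It is attained by one scattering on each photon, in perpendicular planes. In particular, every history that leaves both photons above about 297.4 keV leaves them entangled, and this threshold is sharp. For a random Klein–Nishina cascade, we prove that entanglement survives $N$ scatterings with probability $\mu^{N+o(N)}$, where $\mu=\Gamma(1/4)^4/(24\pi^2)\approx0.7295$. The mean $l_1$-norm of coherence, by contrast, never falls below $1/8$. For an individual history, coherence can be erased completely, and the least number of scatterings that does so is four.

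## 1 Introduction

Para-positronium at rest decays into two 511 keV photons that are maximally entangled in polarization. Their correlations have been proposed as a resource for positron emission tomography (PET) [1]. The photons often scatter before detection, and experiments have found that strong correlations remain after an intermediate Compton scattering [2–4].

The Stokes–Mueller description of such processes [5, 6] was developed for entangled pairs by Caradonna *et al.* [7, 8]. Compton scattering has also been formulated as a quantum channel or instrument, mainly to certify the entanglement of the emitted pair [9–11]. Clarke *et al.* [12] used long coplanar sequences of scatterings as polarimeters and found numerically that they approach ideal measurements.

The closest work is that of AskariPour Ravari and Riazi [13], who studied the state left after scattering. They gave closed forms for its concurrence and $l_1$-norm after one scattering and evaluated both numerically after two and three. They found that entanglement vanishes near right angles, an effect they credit to earlier work of Caradonna and co-workers. Coherence was nonzero in every geometry they examined.

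These studies leave open what happens at arbitrary order, where the number of angles is unbounded. We obtain the best possible lower bound on the concurrence in terms of the two final energies, an asymptotically sharp upper bound, and the exact exponential rate of entanglement loss in a random cascade. We also determine how far the persistence of coherence extends.

Section 2 constructs the state. Sections 3 and 4 treat entanglement and coherence. The proofs are in the appendices. All decimal values are evaluations of the formulas given.

## 2 Density Matrix of the Photon Pair after Multiple Scattering

As in [13], the electrons are free, unpolarized and at rest, and energies are in units of 511 keV. A scattering with $c=\cos\theta$ changes the energy from $E$ to $E'$. The Compton formula and the recoil parameter $\varepsilon$ are

$$\frac1{E'}=\frac1E+1-c,\qquad \varepsilon=\frac{(E-E')(1-c)}4=\frac{EE'(1-c)^2}{4},\qquad 1+2\varepsilon=\cosh\ln\frac E{E'}. \tag{1}$$

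The Mueller matrix is [5, 6]

$$T=r_0^2\Big(\frac{E'}E\Big)^2\begin{pmatrix}\frac{1+c^2}2+2\varepsilon&\frac{1-c^2}2&0&0\\ \frac{1-c^2}2&\frac{1+c^2}2&0&0\\0&0&c&0\\0&0&0&c(1+2\varepsilon)\end{pmatrix}. \tag{2}$$

We use the linear polarization basis, in which the Stokes operators are $I,\sigma_z,\sigma_x,\sigma_y$. Let $R_\phi$ be the real rotation into the scattering plane. Without its scalar prefactor, Eq. (2) preceded by this rotation is the map

$$\Phi(A)=KAK^\top+\varepsilon\big[\operatorname{Tr}(A)\,I+c\operatorname{Tr}(\sigma_yA)\,\sigma_y\big],\qquad K=\begin{pmatrix}1&0\\0&c\end{pmatrix}R_\phi . \tag{3}$$

This is checked by applying $\Phi$ to the four Stokes operators. The first term is the Thomson polarization filter. The second is due to recoil: it measures the helicity and prepares a state proportional to $I\pm c\sigma_y$. An equivalent Kraus representation appears in [10].

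A *history* is a list of the polar and azimuthal angles of $n_p$ scatterings of photon $p=1,2$. We write $N=n_1+n_2$ and denote the final energies by $E_1,E_2$. For a $2\times2$ matrix $F$, let $|F\rangle=\sum_{a,b}F_{ab}|ab\rangle$. The initial singlet is $|\Omega\rangle/\sqrt2$ with $\Omega=i\sigma_y$. If $\Lambda_p$ is the composition of the maps (3) for photon $p$, the final state is

$$\rho'=\frac{W}{\operatorname{Tr}W},\qquad W=(\Lambda_1\otimes\Lambda_2)\big(|\Omega\rangle\langle\Omega|\big). \tag{4}$$

For $(n_1,n_2)=(0,1),(1,1),(1,2)$ these are the states of [13]. We associate with each history the numbers

$$d_p=\prod_{j=1}^{n_p}|c_{pj}|,\qquad 1+2\eta_p=\prod_{j=1}^{n_p}(1+2\varepsilon_{pj}),\qquad d=d_1d_2,\qquad \eta=\eta_1+\eta_2+2\eta_1\eta_2 . \tag{5}$$

## 3 Quantification of Entanglement at Any Scattering Order

We measure entanglement by the Wootters concurrence $C$ [14]. With $[x]_+=\max(x,0)$, define

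$$f(d_1,\eta_1;d_2,\eta_2)=\frac{2\Big[d_1d_2(1+\eta)-\sqrt{(\eta_2+\eta_1d_2^2+2\eta_1\eta_2)(\eta_1+\eta_2d_1^2+2\eta_1\eta_2)}\Big]_+}{(1+2\eta_1)(1+2\eta_2)+(d_1^2+2\eta_1)(d_2^2+2\eta_2)} . \tag{6}$$

### 3.1 Single and Double Compton Scattering

If each photon scatters once and the two planes are perpendicular, then $C(\rho')=f(|c_1|,\varepsilon_1;|c_2|,\varepsilon_2)$, as shown in Appendix B. If only one photon scatters, this reduces to

$$C(\rho')=\frac{2\big[|c|(1+\varepsilon)-\varepsilon\big]_+}{1+c^2+4\varepsilon}. \tag{7}$$

Equation (7) is a simplified form of the single-scattering formula of [13]. It vanishes for $84.4^\circ\lesssim\theta\lesssim97.5^\circ$.

### 3.2 Multiple Compton Scattering at Given Final Energies

The perpendicular double scattering is the worst case at every order.

**Theorem 1.** *Every history satisfies $C(\rho')\ge f(d_1,\eta_1;d_2,\eta_2)$. The minimum of $C(\rho')$ over all histories, of any length, with final energies $E_1,E_2>1/2$ is*

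$$C_{\min}(E_1,E_2)=f\Big(2-\frac1{E_1},\frac{(1-E_1)^2}{4E_1};\;2-\frac1{E_2},\frac{(1-E_2)^2}{4E_2}\Big). \tag{8}$$

*It is nondecreasing in each energy and is attained by one scattering on each photon, in perpendicular planes. If either energy is at most $1/2$, the minimum is zero.*

The proof is in Appendix B. When one photon is unscattered and the other has energy $E>1/2$, Eq. (8) becomes

$$C_{\min}(1,E)=\frac{[E^3+5E^2-E-1]_+}{2(E^3+3E^2-3E+1)},$$

which is positive above $E\approx0.5254$, or 268.5 keV. When both photons are only required to have energy at least $E>1/2$, entanglement is guaranteed if and only if

$$8E^2(2E-1)^2>(1-E)^3(1+E^2)(3E-1). \tag{9}$$

This holds above $E\approx0.5820$, or 297.4 keV. Lower energy cuts of 350 keV and 425 keV on both photons guarantee $C>0.41$ and $C>0.86$, respectively.

The best case depends on the number of scatterings.

**Theorem 2.** *Let $L_p=\ln(1/E_p)$. Every history satisfies*

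$$C(\rho')\le\prod_{p,j}\frac{|c_{pj}|}{|c_{pj}|+2\varepsilon_{pj}}\le\prod_{p:\,n_p\ge1}\Big(\cosh\frac{L_p}{n_p}\Big)^{-n_p}. \tag{10}$$

*For fixed final energies and $n_1=n_2=n\to\infty$, the largest concurrence is*

$$1-\frac{L_1^2+L_2^2}{2n}+O(n^{-2}). \tag{11}$$

The proof is in Appendix C. Any energy loss is therefore compatible with nearly maximal entanglement, provided it is spread over enough scatterings.

### 3.3 Random Compton Cascades

We now let the angles follow the Klein–Nishina law in an unbounded, nonabsorbing medium, and consider photon $p$ just after its $n_p$-th scattering. Let $s(E)\le1$ be the total cross section divided by its Thomson value. Since $s$ is independent of polarization, histories have the probability distribution

$$\tfrac12\operatorname{Tr}W\,\prod_{p,j}\nu_{E_{p,j-1}}(\mathrm dc_{pj})\frac{\mathrm d\phi_{pj}}{2\pi},\qquad \nu_E(\mathrm dc)=\frac{3}{4s(E)}\Big(\frac{E'}E\Big)^2\mathrm dc . \tag{12}$$

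Here $E_{p,j-1}$ is the energy before scattering $j$. Let $\langle C\rangle$ be the mean of $C(\rho')$, and let $P_{\rm ent}$ be the probability that $\rho'$ is entangled.

**Theorem 3.** *Let*

$$\mu=\frac{\Gamma(1/4)^4}{24\pi^2}\approx0.7295 .$$

*There is a constant $\kappa$, and for each $0<\gamma<\mu$ a constant $\kappa_\gamma>0$, such that for all $n_1,n_2$ with $N\ge1$,*

$$\kappa_\gamma\gamma^N\le\langle C\rangle\le P_{\rm ent}\le\kappa N^8\mu^N. \tag{13}$$

*Hence $\langle C\rangle^{1/N}$ and $P_{\rm ent}^{1/N}$ both tend to $\mu$, however the scatterings are divided between the photons. In addition, $\langle C\rangle\le(3/4)^N$ for every $N$.*

The proof is in Appendix D. If recoil is neglected, the state stays pure, $P_{\rm ent}=1$ and $\langle C\rangle=(3/4)^N$. With recoil, the pair becomes separable after finitely many scatterings with probability one. The decay rate of $\langle C\rangle$ also changes, although $\sum_j\varepsilon_{pj}\le1/2$ along the entire cascade.

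## 4 Quantification of Quantum Coherence at Any Scattering Order

We use $C_{l_1}(\rho)=\sum_{i\ne j}|\rho_{ij}|$ [15]. The matrix elements in [13] are taken in the eigenbasis of the third Stokes operator, which is the helicity basis, and we make the same choice.

**Theorem 4.**

*(a) Every history with $N\le3$ has $C_{l_1}(\rho')>0$. So does every history of any length with fewer than two scatterings at exactly $90^\circ$.*

*(b) There is a history with $N=4$ for which $\rho'=I/4$. Its coherence is zero in every basis.*

*(c) Under the distribution (12), $\langle C_{l_1}\rangle\ge1/8$ for all $n_1,n_2$.*

The proof is in Appendix E. In (b), both photons first scatter through $90^\circ$, in planes at $45^\circ$ to each other. Each then scatters through $\arccos(1/\sqrt5)\approx63.4^\circ$, in a plane perpendicular to its first one.

## Discussion

The two terms of Eq. (3) explain Theorem 3. Thomson filters with $c\neq0$ are invertible, so they weaken entanglement without removing it. Once their product is strongly polarizing, however, a small recoil term makes the state separable. The surviving histories are the rare ones whose accumulated filter stays weakly polarizing, and $\mu$ measures their rarity. Mean coherence does not decay because each scattering creates new linear polarization.

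As in [13], $\rho'$ is conditional on the scattering angles. Theorem 1 guarantees entanglement for each history in an energy window. It makes no such claim for a mixture of unresolved histories, whose polarization frames can differ. By convexity, the upper bounds on $\langle C\rangle$ do remain valid when angles go unrecorded.

Electron binding and motion are neglected throughout. Theorems 3 and 4(c) also neglect absorption and escape, which limit the length of real cascades. The other results do not depend on the probabilities of the histories.

## Conclusion

The final photon energies determine a sharp lower bound on the concurrence of an annihilation pair, for any number and geometry of Compton scatterings. In a random cascade, the survival probability of entanglement decays with the exact base $\Gamma(1/4)^4/(24\pi^2)$. The persistence of coherence observed in [13] holds for all geometries up to third order and on average at every order, but it can fail at fourth order.

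## Appendix A: Structure of the multiple scattering state

**Concurrence.** We extend $C$ homogeneously, so that $C(\rho')=C(W)/\operatorname{Tr}W$. By [14], $C(W)$ is the minimum of $\sum_k2|\det H_k|$ over all decompositions $W=\sum_k|H_k\rangle\langle H_k|$. It is therefore subadditive, and it is invariant under local filters of determinant one [16].

Let a superscript $\Gamma$ denote partial transposition on photon 2. The lowest eigenvalue of $(|H\rangle\langle H|)^\Gamma$ is $-|\det H|$, so $C(W)\ge-\langle I|W^\Gamma|I\rangle$. Applying this to $(F^\top\otimes I)W(F\otimes I)$ gives the standard witness bound

$$C(W)\ge-\langle F|W^\Gamma|F\rangle\qquad(F\text{ real},\ \det F=1). \tag{A1}$$

Put $\Sigma=\sigma_y\otimes\sigma_y$. For every real $F$,

$$\langle F|\Sigma|F\rangle=-2\det F,\qquad(|F\rangle\langle F|)^\Gamma=|F\rangle\langle F|+(\det F)\,\Sigma. \tag{A2}$$

**One photon.** Write $\mathrm{Ad}_K(A)=KAK^\top$ and $D(A)=\operatorname{Tr}(A)I$. We write $\mathcal A\preceq\mathcal B$ if $\mathcal B-\mathcal A$ has the form $A\mapsto\sum_k\operatorname{Tr}(P_kA)Q_k$, with $P_k,Q_k$ real and positive semidefinite. Such maps are completely positive and annihilate $\sigma_y$.

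Let $G_p=K_{pn_p}\cdots K_{p1}$, so that $\|G_p\|\le1$ and $|\det G_p|=d_p$. We claim that

$$\Lambda_p(A)=G_pAG_p^\top+\mathcal N_p(A)+\eta_p\det G_p\,\operatorname{Tr}(\sigma_yA)\,\sigma_y,\qquad0\preceq\mathcal N_p\preceq\eta_pD. \tag{A3}$$

For $A=\sigma_y$ this follows from $\Phi(\sigma_y)=c(1+2\varepsilon)\sigma_y$. On real symmetric matrices $\Phi=\mathrm{Ad}_K+\varepsilon D$. One more scattering therefore replaces $\mathcal N_p$ by

$$\mathrm{Ad}_K\circ\mathcal N_p+\varepsilon D\circ\mathrm{Ad}_{G_p}+\varepsilon D\circ\mathcal N_p\preceq(\eta_p+\varepsilon+2\varepsilon\eta_p)D .$$

Here we used $KK^\top\le I$, $G_p^\top G_p\le I$ and $D\circ D=2D$. This proves (A3) by induction.

**Two photons.** Let $G=G_1\Omega G_2^\top$. The singlet has no Pauli component with exactly one factor $\sigma_y$. Equations (A2) and (A3) then give

$$W=|G\rangle\langle G|+B-\eta\det G\,\Sigma,\qquad W^\Gamma=|G\rangle\langle G|+B+(1+\eta)\det G\,\Sigma, \tag{A4}$$

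where

$$B=(\mathrm{Ad}_{G_1}\otimes\mathcal N_2+\mathcal N_1\otimes\mathrm{Ad}_{G_2}+\mathcal N_1\otimes\mathcal N_2)(|\Omega\rangle\langle\Omega|).$$

The operator $B$ is a sum of tensor products of real positive semidefinite matrices, so $B^\Gamma=B$. By (A3),

$$B\le B_*=\eta_2\,G_1G_1^\top\otimes I+\eta_1\,I\otimes G_2G_2^\top+2\eta_1\eta_2\,I\otimes I, \tag{A5}$$

with equality if $n_1,n_2\le1$. Conjugating photon 1 by $\sigma_z$ reverses the signs of both $\det G$ and $\Sigma$. When bounding $C$ we may thus assume $\det G=d$.

The recoil term of Eq. (3) is a measure-and-prepare map, so $W-|G\rangle\langle G|$ is separable. Subadditivity gives

$$C(W)\le2d. \tag{A6}$$

**Weakly polarizing histories.** For an invertible matrix $H$, put $\hat H=H/\sqrt{|\det H|}$. Note that $\|\hat H^{-1}\|=\|\hat H\|\ge1$.

**Lemma 1.** *Suppose that $d>0$ and $\|\hat K_{pj}\cdots\hat K_{p1}\|\le r$ for all $p,j$. Define $\tilde\eta$ by $1+2\tilde\eta=\prod_{p,j}(1+2r^8\varepsilon_{pj})$. Then*

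$$C(W)\ge2d\,(1+\eta-r^8\tilde\eta),\qquad\operatorname{Tr}W\le d\,(r^4+r^{-4}+4r^8\tilde\eta).$$

*Proof.* Any run of consecutive factors $\hat K_{pj}$ has norm at most $r^2$. In particular, $1/|c_{pj}|=\|\hat K_{pj}\|^2\le r^4$.

On real symmetric matrices, $\Lambda_p/d_p$ is the composition of the maps $\mathrm{Ad}_{\hat K}+(\varepsilon/|c|)D$. In its expansion, a term with $k\ge1$ factors $D$ contains $k+1$ runs, some possibly empty. Apart from its coefficients $\varepsilon/|c|$, that term is $\preceq2^{k-1}r^{4(k+1)}D$. Summing gives $\mathcal N_p\preceq d_pr^4\tilde\eta_pD$, where $\tilde\eta_p$ is defined like $\tilde\eta$ for photon $p$ alone. Hence $B\le dr^8\tilde\eta\,I\otimes I$.

Choose $\chi$ so that $F=I\cos\chi+\Omega\sin\chi$ satisfies $\langle F|G\rangle=0$. Then (A1), (A2) and (A4) give the first inequality. The second follows from (A4) and $\|\hat G\|\le r^2$. ∎

## Appendix B: Minimum concurrence

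**The bound for a given history.** The cases $d=0$ and $\eta=0$ are immediate, so assume $d,\eta>0$. Rotate the output bases so that $G_pG_p^\top=\operatorname{diag}(\alpha_p,\beta_p)$, with $1\ge\alpha_p\ge\beta_p$ and $\alpha_p\beta_p=d_p^2$. Then $B_*$ is diagonal with positive entries $b_{00},b_{01},b_{10},b_{11}$, and

$$b_{01}b_{10}-b_{00}b_{11}=\eta_1\eta_2(\alpha_1-\beta_1)(\alpha_2-\beta_2)\ge0 .$$

Take

$$F=\begin{pmatrix}u\cos\chi&v\sin\chi\\-v^{-1}\sin\chi&u^{-1}\cos\chi\end{pmatrix},\qquad u^4=\frac{b_{11}}{b_{00}},\quad v^4=\frac{b_{10}}{b_{01}} .$$

For every $\chi$ we have $\det F=1$ and

$$\langle F|B_*|F\rangle=2\sqrt{b_{00}b_{11}}\cos^2\chi+2\sqrt{b_{01}b_{10}}\sin^2\chi\le2\sqrt{b_{01}b_{10}} .$$

The overlap $\langle F|G\rangle$ is a real linear combination of $\cos\chi$ and $\sin\chi$, so it vanishes for some $\chi$. With this choice, (A1), (A2), (A4) and (A5) give

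$$C(W)\ge2d(1+\eta)-2\sqrt{b_{01}b_{10}} .$$

Expanding the product,

$$\begin{aligned}b_{01}b_{10}={}&\eta_2^2(\alpha_1+\eta_1)(\beta_1+\eta_1)+\eta_1^2(\alpha_2+\eta_2)(\beta_2+\eta_2)\\&+\eta_1\eta_2\big[(\alpha_1+\eta_1)(\alpha_2+\eta_2)+(\beta_1+\eta_1)(\beta_2+\eta_2)\big].\end{aligned}$$

At fixed $d_p$ and $\eta_p$, this is nondecreasing in $\alpha_1+\beta_1$, $\alpha_2+\beta_2$ and $\alpha_1\alpha_2+\beta_1\beta_2$. Since $x+y\le1+xy$ for $x,y\in[0,1]$, all three are largest at $\alpha_p=1$, $\beta_p=d_p^2$. There $b_{01}b_{10}$ equals the radicand of Eq. (6).

The same elementary inequality gives $\langle G|G\rangle\le1+d^2$, and so

$$\operatorname{Tr}W\le1+d^2+2\eta_2(1+d_1^2)+2\eta_1(1+d_2^2)+8\eta_1\eta_2 .$$

This is the denominator of Eq. (6). Hence $C(\rho')\ge f$.

**Equality.** For one scattering on each photon in perpendicular planes, $G=\pm\operatorname{diag}(1,c_1c_2)$, $B=B_*$ and $\alpha_p=1$. The trace bound is then an equality, and $W$ has nonzero entries only on its diagonal and antidiagonal. For such matrices [17],

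$$C(W)=2\max\Big\{0,\ |W_{00,11}|-\sqrt{W_{01,01}W_{10,10}},\ |W_{01,10}|-\sqrt{W_{00,00}W_{11,11}}\Big\}.$$

The second entry equals $d(1+\eta)-\sqrt{b_{01}b_{10}}$. The third is nonpositive, because $|W_{01,10}|=d\eta$, $W_{00,00}=1+\eta$ and $W_{11,11}\ge d^2(1+\eta)$. Thus $C(\rho')=f$.

**Monotonicity of $f$.** Divide the numerator and denominator of Eq. (6) by $d_1d_2$. The radicand becomes

$$\Big(\frac{\eta_2+2\eta_1\eta_2}{d_2^2}+\eta_1\Big)\Big(\frac{\eta_1+2\eta_1\eta_2}{d_1^2}+\eta_2\Big),$$

which is nonincreasing in $d_1$. The denominator takes the form $x/d_1+yd_1$ with $x\ge y\ge0$, which is also nonincreasing for $d_1\le1$. So $f$ is nondecreasing in $d_1$.

Next, the denominator of Eq. (6) increases with $\eta_1$. By the arithmetic–geometric mean inequality, the $\eta_1$-derivative of the square root is at least the geometric mean of the derivatives of its two factors. This mean satisfies

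$$\sqrt{(d_2^2+2\eta_2)(1+2\eta_2)}\ge d_1d_2(1+2\eta_2)=\partial_{\eta_1}\big[d_1d_2(1+\eta)\big].$$

So $f$ is nonincreasing in $\eta_1$. The same statements hold for photon 2.

**Passage to energies.** By Eq. (1), $\sum_j(1-c_{pj})=1/E_p-1$. If $E_p>1/2$, all $c_{pj}$ are positive and

$$d_p\ge1-\sum_j(1-c_{pj})=2-\frac1{E_p}.$$

Since $\cosh x\cosh y\le\cosh(x+y)$ for $x,y\ge0$, Eq. (1) also gives $1+2\eta_p\le\cosh\ln E_p$. That is, $\eta_p\le(1-E_p)^2/(4E_p)$.

Both bounds are equalities for a single scattering. Together with the monotonicity of $f$, they prove Eq. (8) and its monotonicity in the energies.

If $E_p\le1/2$, that energy can be reached by a history beginning with a right-angle scattering. Then $d=0$, and $C=0$ by (A6). This proves Theorem 1. ∎

## Appendix C: Maximum concurrence

For real $A\ge0$ we have $\Phi^\dagger(A)=K^\top AK+\varepsilon\operatorname{Tr}(A)I$. Minkowski's determinant inequality gives

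$$\sqrt{\det\Phi^\dagger(A)}\ge|c|\sqrt{\det A}+\varepsilon\operatorname{Tr}A\ge(|c|+2\varepsilon)\sqrt{\det A}.$$

With $A_p=\Lambda_p^\dagger(I)$, it follows that

$$\operatorname{Tr}W=\operatorname{Tr}(\Omega^\top A_1\Omega A_2)\ge2\sqrt{\det A_1\det A_2}\ge2\prod_{p,j}(|c_{pj}|+2\varepsilon_{pj}).$$

Combined with (A6), this gives the first inequality in (10). The second follows from $|c|/(|c|+2\varepsilon)\le1/(1+2\varepsilon)$, Eq. (1) and the convexity of $\ln\cosh$. Expanding it in $1/n$ shows that (11) is an upper bound.

To attain (11), choose the energies $E_{p,j}=e^{-jL_p/n}$ and make each scattering plane perpendicular to the preceding one. For large $n$, the numbers $-\ln c_{pj}$ are nonnegative, nondecreasing in $j$, and $O(1/n)$. Hence

$$\|\hat K_{pj}\cdots\hat K_{p1}\|^2=\exp\Big|\sum_{i\le j}(-1)^i\ln c_{pi}\Big|\le\frac1{c_{pn}}=1+O(1/n).$$

Lemma 1 applies with $r=1+O(1/n)$. Both $\eta$ and $r^8\tilde\eta$ equal $(L_1^2+L_2^2)/(4n)+O(n^{-2})$, and $r^4+r^{-4}=2+O(n^{-2})$. The ratio of the two bounds in Lemma 1 is then (11). This proves Theorem 2. ∎

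## Appendix D: Decay rate in a random cascade

### D.1 One-step averages

For any real unit vector $v$, the azimuthal average of $\|\hat Kv\|^{-1}$ is

$$h(c)=\sqrt{|c|}\int_0^{2\pi}\frac{\mathrm d\phi}{2\pi\sqrt{\cos^2\phi+c^2\sin^2\phi}}=\sqrt{|c|}\;{}_2F_1(\tfrac12,\tfrac12;1;1-c^2). \tag{D1}$$

The average of $\|\hat Kv\|^{-2}$ is 1, so $h\le1$. Substituting $t=1-c^2$, integrating term by term and using Gauss's summation formula, we find

$$\int_{-1}^1|c|h(c)\,\mathrm dc=\int_0^1(1-t)^{1/4}\,{}_2F_1(\tfrac12,\tfrac12;1;t)\,\mathrm dt=\tfrac45\,{}_2F_1(\tfrac12,\tfrac12;\tfrac94;1)=\frac{\Gamma(5/4)^2}{\Gamma(7/4)^2}=\frac{4\mu}3 . \tag{D2}$$

The measure $\nu_E$ is normalized by

$$\int\Big(\frac{1+c^2}2+2\varepsilon\Big)\nu_E(\mathrm dc)=1, \tag{D3}$$

so its total mass is at most 2. Dropping $\varepsilon$ and applying Jensen's inequality to $(E'/E)^2=(1+E-Ec)^{-2}$ gives $s(E)\ge(1+E)^{-2}\ge1/4$. The density of $\nu_E$ is therefore at most 3.

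**Lemma 2.** *For $0<E\le1$, we have $\int|c|\,\nu_E(\mathrm dc)\le3/4$ and $\int|c|h(c)\,\nu_E(\mathrm dc)\le\mu$.*

*Proof.* Let $(g,m)$ be $(1,3/4)$ or $(h,\mu)$, and put $b=E/(1+E)\le1/2$. Then $E'/E=(1-b)/(1-bc)$. By (D3), the claim is equivalent to $I_1+I_2\ge0$, where

$$I_1=\int_{-1}^1\frac{\frac m2(1+c^2)-|c|g(c)}{(1-bc)^2}\,\mathrm dc,\qquad I_2=\frac{mb^2}{2(1-b)}\int_{-1}^1\frac{(1-c)^2}{(1-bc)^3}\,\mathrm dc .$$

The numerator in $I_1$ is even, integrates to zero, and is at least $-(1-m)$. Only the terms $(2k+1)(bc)^{2k}$ with $k\ge1$ in the series for $(1-bc)^{-2}$ contribute. Thus

$$I_1\ge-\frac{2(1-m)b^2}{1-b^2}.$$

The weight $(1-c)^2$ has mass $8/3$, and the mean of $c$ under it is $-1/2$. Jensen's inequality gives

$$I_2\ge\frac{4mb^2}{3(1-b)(1+b/2)^3}.$$

It remains to check that $2m/[3(1-m)]\ge(1+b/2)^3/(1+b)$. The left side exceeds $14/9$ because $m>0.7$. The right side increases with $b$ and is at most $125/96<14/9$. ∎

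By Eq. (12), $\langle C\rangle$ is the integral of $C(W)/2$ against the measures $\nu$ and the uniform azimuths. Apply (A6) and integrate each photon's polar angles from last to first. Lemma 2 gives $\langle C\rangle\le(3/4)^N$.

### D.2 Upper bound on the survival probability

**The chain.** The operator $W$ is the Choi operator $(\Lambda\otimes\mathrm{id})(|I\rangle\langle I|)$ of the map $\Lambda=\Lambda_1\circ\mathrm{Ad}_\Omega\circ\Lambda_2^\top$, where $\Lambda_2^\top$ has the transposed Kraus operators. Transposing the Kraus operators of Eq. (3) only replaces $K$ by $K^\top$. After absorbing $\Omega$ into a neighboring filter, we can write

$$\Lambda=\Phi_1\circ\cdots\circ\Phi_N. \tag{D4}$$

This chain lists the scatterings of photon 1 in reverse order, followed by those of photon 2. Each $\Phi_j$ has the form (3), with $K_j$ equal to $\operatorname{diag}(1,c_j)$ multiplied by rotations.

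Call a scattering *wide* if $1-c\ge1/5$. All energies are at least $1/(1+2N)$, so a wide scattering has $\varepsilon\ge10^{-2}(1+2N)^{-2}$. Also, $\varepsilon\le(E-E')/2$ implies $\prod_j(1+2\varepsilon_j)\le e^2<8$. Since $\Phi_j(I)$ and $\Phi_j^\dagger(I)$ are at most $(1+2\varepsilon_j)I$, we have $\operatorname{Tr}W\le16$.

The angles that are not wide have $\nu_E$-mass at most $3/5<\mu$. Histories with fewer than two wide scatterings therefore have probability $O(N\mu^N)$.

**A necessary condition for entanglement.** For any other history, let $i<l$ be the first and last wide positions in the chain. Put

$$H=K_{i+1}\cdots K_{l-1},\qquad d'=|\det H|,\qquad\tau=\operatorname{Tr}\big[\Phi_{i+1}\circ\cdots\circ\Phi_{l-1}(I)\big].$$

We discard the null set on which $d'=0$. Then $\operatorname{Tr}W\le8\tau$ and $\tau\ge\operatorname{Tr}HH^\top\ge d'\|\hat H\|^2$.

If $W$ is entangled, so is the Choi operator $W_{il}$ of $\Phi_i\circ\cdots\circ\Phi_l$. Otherwise this subchain, and hence $\Lambda$, would be entanglement breaking [18].

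The decomposition (A4) applies to $W_{il}$ by the same derivation. The terms with a factor $D$ at both ends contribute $\varepsilon_i\varepsilon_l\tau\,I\otimes I$ to its operator $B$. Since $\|\Sigma\|=1$,

$$W_{il}^\Gamma\ge(\varepsilon_i\varepsilon_l\tau-8d')\,I\otimes I .$$

A two-qubit state with positive partial transpose is separable [19]. Entanglement therefore requires $\tau\le a_Nd'$, with $a_N=8\cdot10^4(1+2N)^4$. Writing $\tau=\tau^{3/2}\tau^{-1/2}$, we obtain for every such entangled history

$$\operatorname{Tr}W\le8a_N^{3/2}\,d'\,\|\hat H\|^{-1}. \tag{D5}$$

**Integration.** Insert (D5) into Eq. (12) and drop the restriction to entangled histories. In the azimuthal integral, consecutive diagonal factors of $H$ are separated by independent uniform rotations. Use $\|\hat H\|^{-1}\le\|\hat Hv\|^{-1}$ with a uniformly distributed unit vector $v$, and apply (D1) one factor at a time. The average of $d'\|\hat H\|^{-1}$ is at most $\prod_{i<j<l}|c_j|h(c_j)$.

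Now integrate each photon's polar angles from last to first. Each position strictly between $i$ and $l$ contributes at most $\mu$, by Lemma 2. Positions $i$ and $l$ contribute at most 2 each, and every other position contributes at most $3/5$. There are fewer than $N^2$ pairs $(i,l)$, and $a_N^{3/2}=O(N^6)$. Hence $P_{\rm ent}\le\kappa N^8\mu^N$. The inequality $\langle C\rangle\le P_{\rm ent}$ follows from $C\le1$.

### D.3 Lower bound on the mean concurrence

We use two classical ideas: products of real unimodular $2\times2$ matrices define a walk on the hyperbolic plane [20], and the confinement of a symmetric walk is governed by its spectral radius [21]. We prove the form needed here.

**Lemma 3.** *Let the pairs $(c_j,\phi_j)$ be independent with distribution $|c|\,\mathrm dc\,\mathrm d\phi/2\pi$. Let $q_n(r)$ be the probability that $\|\hat K_j\cdots\hat K_1\|\le r$ for all $j\le n$. For each $0<\lambda<4\mu/3$ there are $r_1$ and $a>0$ such that $q_n(r_1)\ge a\lambda^n$ for all $n\ge0$.*

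*Proof.* Since $R_\phi\sigma_z=\sigma_zR_{-\phi}$, the signs of the $c_j$ do not affect the distribution of the norms. We therefore take $c_j>0$, with density $2c$.

Let $g_j=\hat K_j^\top$ act on the upper half-plane by Möbius transformations, and put $z_j=g_1\cdots g_j\,\mathrm i$. The hyperbolic distance from $\mathrm i$ to $z_j$ is $2\ln\|\hat K_j\cdots\hat K_1\|$. Given the past and $c_j$, the point $z_j$ is uniform on the circle of radius $|\ln c_j|$ about $z_{j-1}$. Thus $z_j$ is a Markov chain whose transition density depends only on distance. Its transition operator $M$ is self-adjoint on $L^2(\mathrm dx\,\mathrm dy/y^2)$.

A step from $x+\mathrm iy$ has the distribution of $x+y\xi+\mathrm iy\zeta$, where $\xi+\mathrm i\zeta=g_1\mathrm i$. Here $\sqrt\zeta=\|\hat K_1(0,1)^\top\|^{-1}$, so $\mathbb E\sqrt\zeta=4\mu/3$ by (D1) and (D2).

Let $U=\{|x|\le X,\ 1\le y\le e^L\}$ and $\psi=\sqrt y\,\mathbf 1_U$. Then

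$$\frac{\langle\psi,M\psi\rangle}{\|\psi\|_2^2}=\mathbb E\big[\sqrt\zeta\;\omega(\xi,\zeta)\big],$$

where $\omega$ is the fraction of $U$, measured by $\mathrm dx\,\mathrm dy/y$, that the step keeps in $U$. As $X\to\infty$, $\omega$ tends to $[1-|\ln\zeta|/L]_+$, which tends to 1 as $L\to\infty$. By dominated convergence, we can fix $U$ so that the quotient is at least $\lambda$.

For even $n$, the spectral theorem and Jensen's inequality give

$$\langle\psi,(\mathbf 1_UM\mathbf 1_U)^n\psi\rangle\ge\lambda^n\|\psi\|_2^2.$$

A walk that stays in $U$ stays within distance $\operatorname{diam}U$ of its starting point. By homogeneity, the left side is at most $\|\psi\|_1\|\psi\|_\infty\,q_n(r_1)$, where $2\ln r_1=\operatorname{diam}U$. This proves the claim for even $n$. For odd $n$, use $q_n\ge q_{n+1}$. ∎

Given $\gamma<\mu$, choose $\lambda$ with $4\gamma/3<\lambda<4\mu/3$ and take $r_1$ from Lemma 3. Put $r=2r_1$. Fix $0<\delta<1/4$ so small that $r^8(e^{4r^8\delta}-1)\le1$, and let $k=\lceil\delta^{-2}\rceil$. Consider the histories in which each photon meets two conditions:

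1. Its first $\min(k,n_p)$ scatterings have $\delta<1-c<2\delta$, and their normalized partial products have norm less than 2.
2. The normalized partial products of its remaining scatterings have norm at most $r_1$.

Condition 1 defines an open set. This set is nonempty, as equal polar angles in successively perpendicular planes show. Its weight under $\prod\frac34|c|\,\mathrm dc\,\mathrm d\phi/2\pi$ is thus bounded below by a positive constant independent of $N$.

After $k$ such scatterings the energy is below $\delta$. By Eq. (1), the initial and remaining scatterings each contribute at most $\delta/2$ to $\sum_j\varepsilon_{pj}$. Lemma 1 therefore applies with $r^8\tilde\eta\le1/2$, and it gives $C(W)\ge d$.

In Eq. (12) we have $s\le1$, and the factors $(E'/E)^2$ multiply to $(E_1E_2)^2\ge(1+2N)^{-4}$. Hence

$$\langle C\rangle\ge\frac{\text{const}}{(1+2N)^{4}}\Big(\frac34\Big)^Nq_{[n_1-k]_+}(r_1)\,q_{[n_2-k]_+}(r_1)\ge\frac{\text{const}}{(1+2N)^4}\Big(\frac{3\lambda}4\Big)^N\ge\kappa_\gamma\gamma^N .$$

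This proves Theorem 3. ∎

## Appendix E: Multiple scattering $l_1$-norm

By Eq. (2), the Stokes matrix of $\rho'$ is the direct sum of its helicity entry and a block

$$S_L=\begin{pmatrix}1&\mathbf b^\top\\\mathbf a&Q\end{pmatrix}.$$

Here $\mathbf a,\mathbf b\in\mathbb R^2$ are the linear polarization vectors of the two photons. Let $q_1\ge q_2$ be the singular values of $Q$. In the helicity basis, $\rho'$ has four off-diagonal entries of modulus $|\mathbf a|/4$, four of modulus $|\mathbf b|/4$, and two each of modulus $(q_1\pm q_2)/4$. Therefore

$$C_{l_1}(\rho')=|\mathbf a|+|\mathbf b|+\|Q\|. \tag{E1}$$

**(a)** Suppose $C_{l_1}=0$. Then $S_L$ has rank one and both photons are unpolarized. Without its prefactor, the upper $2\times2$ block of Eq. (2) has determinant $c^2+\varepsilon(1+c^2)>0$. The upper $3\times3$ block thus has rank three if $c\ne0$ and rank two if $c=0$. By Sylvester's rank inequality, at least two scatterings are at right angles.

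The unnormalized state of photon 1 is $\Lambda(I)$, with $\Lambda$ as in (D4). Each $\Phi_j$ preserves positive definiteness, so

$$\Lambda(I)=K_1AK_1^\top+\varepsilon_1\operatorname{Tr}(A)I$$

for some real $A>0$. If $c_1=0$, the first term has rank one, and photon 1 is polarized. In the same way, $c_N=0$ makes photon 2 polarized. Both right-angle scatterings must then be interior to the chain, which requires $N\ge4$.

**(b)** Let each photon scatter through $90^\circ$, so that $\varepsilon=1/8$, in planes at $45^\circ$ to each other. With $\Pi=\operatorname{diag}(1,0)$ we have $G=\pm\Pi/\sqrt2$. Equations (A4) and (A5) give

$$W=\tfrac12\big(\Pi+\tfrac14I\big)\otimes\big(\Pi+\tfrac14I\big).$$

This is a product state, with each factor proportional to $\operatorname{diag}(5,1)$. A further scattering with $\phi=90^\circ$ maps $\operatorname{diag}(5,1)$ to $\operatorname{diag}(1+6\varepsilon,\,5c^2+6\varepsilon)$, which is proportional to $I$ when $c^2=1/5$. Applying it to both photons gives $\rho'=I/4$.

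**(c)** For $N=0$, $C_{l_1}=1$. Otherwise suppose, by symmetry, that photon 1 scatters. By (E1), $C_{l_1}(\rho')\ge\operatorname{Tr}[\rho'(\sigma_z\otimes I)]$. The average of $\Phi^\dagger(\sigma_z)$ over the last azimuth of photon 1 is $\frac12(1-c^2)I$. Hence

$$\langle C_{l_1}\rangle\ge\inf_{0<E\le1}\int\frac{1-c^2}2\,\nu_E(\mathrm dc)\ge\inf_{0<E\le1}\frac1{2(1+E)^2}=\frac18,$$

where we used $s\le1$ and Jensen's inequality. This proves Theorem 4. ∎
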